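\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf What Early Stopping Saves:\\ Regression Trees Have Superpolylogarithmic Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pruning requires a regression tree to be grown to the end, and the cost of doing so is usually quoted as $n\log n$ for typical data. We prove that it exceeds $n(\log n)^k$ for every $k$. For uniform covariates in any fixed dimension, every H\"older regression function and every rule for choosing the splitting variable, all but a vanishing fraction of the observations lie at depth larger than $(\log n)^k$. In pure Gaussian noise, CART makes $\exp((\log n)^c)$ consecutive splits that together remove only a vanishing fraction of the data. Under sufficient impurity decrease, residual-based early stopping is therefore cheaper than pruning by more than any power of $\log n$, while converging at a polynomial rate. The same effect makes every pruned tree lose a factor $\exp((\log n)^c)$ in accuracy on a signal with $2d+1$ constant pieces.
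\end{abstract}

\section{Introduction}

Regression trees \cite{BFOS} are usually grown much further than they are finally used. Cost-complexity pruning starts from the maximal tree, and a random forest \cite{Br01} averages trees that are grown almost as far. Miftachov and Rei\ss\ \cite{MR} propose to halt the growth once the global residual reaches the noise level. They prove oracle inequalities for this rule, and in their experiments it is about as accurate as pruning at a small fraction of the run time. The size of the saving has remained an empirical matter, because the cost of the maximal tree is not known.

Splitting a node takes one pass over its observations for each candidate variable. The cost of a tree is therefore $n$ times the mean depth of an observation, which for the maximal tree lies between $\log_2n$ and $n$. Standard accounts take the logarithm as typical and the linear depth as a worst case \cite[Section~9.7]{HTF}. The average-case analysis in \cite[Chapter~5]{Lo} arrives at logarithmic depth by assuming that all split positions are equally likely. If this picture were right, a tree stopped at $n^\gamma$ leaves would be cheaper than the maximal tree only by a constant factor.

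We show that the picture is wrong, for every H\"older signal. The results are as follows.
\begin{itemize}
\item In fixed dimension, the typical depth of the maximal tree exceeds every power of $\log n$ (Theorem~\ref{ThmMain}). The proof uses only that each threshold is least-squares optimal for its own variable. It thus covers the random choice of variables in forests, as well as binary segmentation in $d=1$.
\item In pure Gaussian noise the depth of CART is at least $\exp((\log n)^c)$ (Theorem~\ref{ThmNoise}).
\item Under sufficient impurity decrease, early stopping saves a factor that exceeds every power of $\log n$ (Corollary~\ref{CorCost}). Moreover, no choice of a subtree of the CART tree satisfies an oracle inequality with a polylogarithmic factor relative to the best tree, even for $d=1$ (Corollary~\ref{CorLoss}).
\end{itemize}

That a single split in noise tends to fall near an end of the node is the \emph{end-cut preference} of \cite[Section~11.8]{BFOS}; see also \cite{Is}. Cattaneo, Klusowski and Tian \cite{CKT} and Cattaneo, Klusowski and Yu \cite{CKY} quantify it and deduce slow pointwise and uniform convergence. Their arguments track a small node created by an end cut. We have to follow the large node through a long sequence of strongly dependent splits. Hocking \cite{Ho} gives best-case and worst-case operation counts for binary segmentation. The convergence theory of CART either limits the depth \cite{CVFL,MW,KT} or stops on the impurity gain \cite{XCT}, and \cite{TKB} proves sample complexity lower bounds for greedy trees with Boolean covariates. We know of no earlier result showing that the typical depth in a regression model is of larger order than $\log n$. Our explanation comes from the slow points of Brownian motion, studied by Davis \cite{Da} and Greenwood and Perkins \cite{GP}, and from the square-root boundaries of Breiman \cite{Br67}.

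Section~\ref{SecTrees} fixes the model and the algorithm. Section~\ref{SecDepth} describes the mechanism and states the depth bounds. Section~\ref{SecES} compares early stopping with pruning, and Section~\ref{SecConc} lists what remains open. The proofs are in the Appendix.

\section{Regression trees}\label{SecTrees}

\subsection{Regression model}

We observe
\[ Y_i=f(X_i)+\eps_i,\qquad i=1,\dots,n, \]
where the $X_i$ are i.i.d.\ uniform on $[0,1]^d$ and $d\ge1$ is fixed. The errors are i.i.d., independent of the design and centred, with variance $\sigma^2>0$ and $\E e^{\lambda|\eps_1|}<\infty$ for some $\lambda>0$. Except in Theorem~\ref{ThmNoise} and Corollary~\ref{CorLoss}, $f$ is a fixed $\alpha$-H\"older function with $\alpha\in(0,1]$. We write $\|\cdot\|_n$ for the empirical norm and
\[ L=\log n,\qquad \Lambda=\log\log n. \]
A box $B$ has volume $|B|$ and expected size $m(B)=n|B|$. It contains $n_B$ observations, with mean response $\bar Y_B$.

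\subsection{Regression tree algorithm}

A variable and a threshold divide a node $A$ into a left child $A_L$ and a right child $A_R$. The \emph{score} of this split is
\[ z=\Big(\frac{n_{A_L}n_{A_R}}{n_A}\Big)^{1/2}\,|\bar Y_{A_L}-\bar Y_{A_R}|, \]
so that $z^2$ is the decrease in the residual sum of squares.

\begin{definition}
A tree is \emph{threshold-optimal} if each of its splits maximizes the score among all thresholds of the variable that it uses. The variable may be chosen by any measurable rule, data-driven or randomized. CART chooses the variable with the largest score. A tree is \emph{maximal} if every node with at least two observations is split. The \emph{work} of a tree $T$ is
\[ \mathcal W(T)=\sum_{A\text{ split in }T}n_A=\sum_{i=1}^n\operatorname{depth}_T(X_i). \]
\end{definition}

Optimal thresholds are extrema of a partial sum process. This elementary fact is related to the convexity arguments of Venkatraman \cite{Ve}.

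\begin{lemma}\label{LemExt}
Let $A$ be split in variable $j$ at an optimal threshold $\xi^*$, and put $\beta=(\bar Y_{A_L}+\bar Y_{A_R})/2$. Then $\xi^*$ is a global maximum or a global minimum of
\[ P(\xi)=\sum_{i:\,X_i\in A,\ X_{ij}<\xi}(Y_i-\beta). \]
\end{lemma}

\section{The depth of the maximal tree}\label{SecDepth}

\subsection{Why splits multiply}

A split that removes a sizeable part of a node has, as a rule, a small score. It can be selected only if all the much thinner end cuts in the same variable have small scores too. A face of the node must then sit at a \emph{slow point}, from which the partial sums stay within a square-root boundary at all scales. Slow points are rare, and by Lemma~\ref{LemExt} a single cut has very few places to put the face. Many cuts of moderately small score are needed to reach one. Each of these cuts requires a slow point of its own, and the argument repeats.

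To make this precise, fix an integer $k\ge4$ and put
\[ D=\lceil L^k\rceil,\qquad a=\tfrac14\big(\tfrac{\alpha}{8d}\big)^{d+1}. \]
Consider a maximal threshold-optimal tree. For a point $x$, let $A_0\supset A_1\supset\cdots$ be the nodes containing it, and let $z_q$ be the score of the split of $A_q$. Call $x$ \emph{shallow} if at most $D$ of these nodes have $m(A_q)\ge n^a$.

\begin{definition}
A \emph{frame} consists of a variable $j$, one of its two faces, and powers of two $h_1,\dots,h_d\le1$ such that $m_h=n\prod_ih_i$ satisfies
\begin{equation}\label{EqFrame}
n^{2a}\le m_h\le 2^d\sqrt n,\qquad h_j^\alpha\sqrt{m_h}\le 2^{d+1}.
\end{equation}
By symmetry we always write $j=1$ and take the left face. A \emph{left cut} is a split in variable $1$ that sends $x$ to the right child. Its \emph{width} is the length of the interval that it removes. Given a constant $b$, a \emph{$(w,t)$-stretch} of $x$ is a pair $q'<q''\le D$ such that
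\begin{enumerate}
\item[(i)] for all $i$, the $i$th sides of $A_{q'},\dots,A_{q''}$ have lengths in $[h_iD^{-b},h_i]$;
\item[(ii)] the split of $A_{q'}$ is a left cut of width at least $w$;
\item[(iii)] $A_{q''}$ is split in variable $1$, and $z_{q''}\le t$.
\end{enumerate}
\end{definition}

The second condition in \eqref{EqFrame} says that the signal in variable $1$ is below the noise. Nothing is assumed about the other variables. The first step is that shallow points have stretches.

\begin{proposition}\label{PropStart}
There are constants $b$ and $C_0\ge1$ with the following property. Let $x$ be uniform and independent of the tree, and let $t_0=(C_0\log\Lambda)^{1/2}$. The probability that $x$ is shallow and has no $(h_1D^{-b},t_0)$-stretch in any frame tends to zero.
\end{proposition}

The second step is that every stretch contains many further stretches. Below, $E$ is the event of Lemma~\ref{LemFluct}, which has probability $1-O(1/n)$.

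\begin{proposition}\label{PropMult}
For every $C_1\ge1$ there is $C_2\ge C_1$ such that the following holds for large $n$, with $t=(C_1\log\Lambda)^{1/2}$, $t'=(C_2\log\Lambda)^{1/2}$ and $M=\lceil L^{1/3}\rceil$. Fix a point $x$, a frame, an integer $g\in[L^{1/2},2L^{3/4}]$ and $w\in[h_1e^{-L^{4/5}},h_1D^{-b}]$. On $E$, outside an event of probability at most
\[ (h_1/w)\exp(-g/\Lambda^{C_2}), \]
every $(w,t)$-stretch of $x$ contains, strictly between its ends, more than $M$ left cuts of score at most $t'$ and width at least $w'=w2^{-g}D^{-3}$.
\end{proposition}

\subsection{Main results}

\begin{theorem}[Every H\"older signal]\label{ThmMain}
Let $T_{\max}$ be any maximal threshold-optimal tree. For every $k$, the fraction of observations of depth at most $(\log n)^k$ in $T_{\max}$ tends to zero in probability. In particular,
\[ \frac{\mathcal W(T_{\max})}{n(\log n)^k}\to\infty\quad\text{in probability}. \]
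Both statements remain true if only nodes with at least $n^a/2$ observations are counted.
\end{theorem}

\begin{remark}
The theorem applies to CART, and to each tree of a forest that draws candidate variables at random and uses the full sample or a subsample drawn without replacement. By the last assertion, it does not help to leave nodes unsplit below a constant or polylogarithmic size. Rules that force a fixed fraction of the observations into each child do have logarithmic depth. They are not threshold-optimal.
\end{remark}

For CART in noise, a resampling argument gives a much larger bound. It tolerates a signal that is hidden from the first splits.

\begin{theorem}[Pure noise and hidden signals]\label{ThmNoise}
Let the errors be standard normal. Let $f=f_n$ satisfy $|f|\le1$ and $\int|f|\le n^{-1/2}$ and vanish outside $[\frac14,\frac34]^d$; for instance, $f=0$. There is $c=c(d)>0$ such that, with probability tending to one, the maximal CART tree has a node of volume at least $1-(\log n)^{-5}$ at depth at least $\exp((\log n)^c)$. The smallest score along the path to this node tends to infinity in probability.
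\end{theorem}

\section{Early stopping versus pruning}\label{SecES}

The global rule of \cite{MR} grows the CART tree one generation at a time. It stops at the first generation $\hat g$ whose fit $\hat F_{\hat g}$ satisfies $\|Y-\hat F_{\hat g}\|_n^2\le\kappa$.

Write $\bar f_B$ for the mean of $f$ over $B$. Following \cite{CVFL,MW}, $f$ has \emph{sufficient impurity decrease} if there is $\vartheta\in(0,1]$ such that for every box $A$
\[ \sup_{\text{splits}}\frac{|A_L||A_R|}{|A|}(\bar f_{A_L}-\bar f_{A_R})^2\ge\vartheta\int_A(f-\bar f_A)^2. \]
Linear functions qualify, with $\vartheta=3/(4d)$. The next statement is a routine variant of the results in those two papers.

\begin{proposition}\label{PropES}
If $f$ has sufficient impurity decrease, there is $\gamma>0$ such that, for $\kappa=\sigma^2+n^{-\gamma}$ and with probability tending to one,
\[ \hat g\le\log_2n\qquad\text{and}\qquad\|\hat F_{\hat g}-f\|_n^2\le2n^{-\gamma}. \]
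\end{proposition}

The stopped tree $T_{\hat g}$ thus has work at most $n\log_2n$. Theorem~\ref{ThmMain} gives the following comparison.

\begin{corollary}\label{CorCost}
In the setting of Proposition~\ref{PropES}, for every $k$,
\[ \frac{\mathcal W(T_{\max})}{(\log n)^k\,\mathcal W(T_{\hat g})}\to\infty\quad\text{in probability}. \]
\end{corollary}

The depth also has a statistical price, which pruning cannot avoid.

\begin{corollary}\label{CorLoss}
Let the errors be standard normal, and let $f$ be the indicator of the centred cube of volume $n^{-1/2}$. With probability tending to one, the least squares fit $\hat F$ on every rooted subtree of the maximal CART tree satisfies
\[ \|\hat F-f\|_n^2\ge\exp((\log n)^c)/n. \]
\end{corollary}

This $f$ is constant on the leaves of a tree with $2d+1$ leaves, and the fit on that tree has loss $O_{\PP}(1/n)$. The oracle along the CART tree, which is the benchmark in \cite{MR}, can therefore miss the oracle among all trees by more than any power of $\log n$. This already happens for a univariate signal with two jumps.

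\section{Conclusion}\label{SecConc}

The standard algorithm does not grow the maximal regression tree in quasi-linear time, whatever the H\"older signal. The computational advantage of early stopping can therefore exceed every power of $\log n$.

The results have limits. They are asymptotic in fixed dimension and say little about constants at practical sample sizes. They concern depth and the work $\mathcal W$, and do not exclude other data structures for computing the same tree. Bootstrap weights and dependent covariates are not treated.

We also prove no matching upper bound. A heuristic suggests what it should be. Suppose that the scores at the $J\asymp\log n$ scales were independent, and that a cut refreshed only the scales up to its own. The mean number $\mu(J,p)$ of cuts needed to bring all scores below their upper $p$-quantile would then satisfy $\partial_J\partial_p\mu\approx\mu$, so that $\log\mu\approx2\sqrt{Jp}$. We conjecture that the typical depth is $\exp((\log n)^{1/2+o(1)})$.

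\appendix
\section{Proofs and supporting results}

Constants $c,C$ may depend on $d$, $k$, $\alpha$, the H\"older norm of $f$ and the error law. They do not depend on $C_0,C_1,C_2$. Throughout, $n$ is large. We use four classical facts.
\begin{itemize}
\item \emph{Cairoli's inequality} \cite{Ca}. If a $d$-parameter process with independent increments is a martingale and $\phi\ge0$ is convex, then the second moment of the supremum of $\phi(\text{process})$ is at most $4^d$ times its terminal second moment.
\item \emph{Harris' inequality} \cite{Ha}. An increasing and a decreasing event of independent real variables are negatively correlated.
\item \emph{Yurinskii's coupling} \cite[Chapter~10]{Po}. Let independent centred vectors in $\mathbb R^p$ have third absolute moments summing to $\beta$. Their sum can be coupled with a Gaussian vector of the same covariance so that the distance exceeds $3\epsilon$ with probability at most $CB(1+|\log B|)$, where $B=p\beta/\epsilon^3$.
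\item \emph{The ballot estimate.} A standard Gaussian random walk stays below $u\ge1$ for $K-1$ steps with probability at most $Cu/\sqrt K$.
\end{itemize}

\subsection{Proof of Lemma \ref{LemExt} (extremality)}

Fit the value $\bar Y_{A_L}$ to the left of $\xi$ and $\bar Y_{A_R}$ to the right. The residual sum of squares equals a constant minus $2(\bar Y_{A_L}-\bar Y_{A_R})P(\xi)$. It is at least the residual of the optimal split, with equality at $\xi^*$. This proves the claim if the two means differ. If they agree, all scores in variable $j$ vanish and $P=0$. \qed

\subsection{Fluctuations on boxes}

For a box $B$ put
\[ S(B)=\sum_{X_i\in B}Y_i-n\int_Bf,\qquad N(B)=n_B-m(B),\qquad \zeta(B)=\sup_{B'\subset B}\big(|S(B')|+|N(B')|\big). \]
The \emph{dyadic cover} of $[0,1]$ consists of the intervals $[(i-1)2^{-v},(i+1)2^{-v}]\cap[0,1]$. Other intervals get a dyadic cover by rescaling. Every subinterval lies in a member at most four times as long. Let $\mathcal Q$ be the set of products of $d$ members, and call $(v_1,\dots,v_d)$ the \emph{shape}. Every box $B$ lies in some $Q(B)\in\mathcal Q$ whose sides are at most four times as long.

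By \emph{Poisson sampling} we mean that the sample size is Poisson with mean $n$. Data in disjoint regions are then independent.

\begin{lemma}\label{LemFluct}
Let $f$ be bounded.
\begin{enumerate}
\item[(i)] Any event has at most $C\sqrt n$ times its probability under Poisson sampling. If it depends only on the data in a fixed set of volume at most $1/2$, the factor is $C$.
\item[(ii)] Under either scheme, $\PP(\zeta(B)>u\sqrt v)\le Ce^{-cu^2}$ for $v\ge m(B)$ and $0\le u\le\sqrt v$.
\item[(iii)] On an event $E$ of probability $1-O(1/n)$, we have $\max_i|Y_i|\le CL$ and $\zeta(B)\le C\sqrt{L(m(B)+L)}$ for all boxes $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition the Poisson sample on having $n$ points, an event of probability at least $c/\sqrt n$. For the second claim, use that a Poisson variable with mean at least $n/2$ has all point probabilities at most $C/\sqrt n$.

(ii) By inclusion and exclusion it suffices to consider boxes anchored at a corner of $B$. Under Poisson sampling, $S$ has independent increments and $\E e^{\lambda S(B)}\le e^{C\lambda^2v}$ for small $|\lambda|$. The same holds for $N$. Apply Cairoli's inequality to $\phi=e^{\lambda\,\cdot/2}$ with $\lambda=\pm cu/\sqrt v$. For a fixed sample size, halve $B$ and use (i).

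(iii) Enlarge $B$ to volume at least $1/n$ and take a union bound over the polynomially many boxes $Q(B)$ that arise. The bound on the $Y_i$ follows from the exponential moment.
\end{proof}

\subsection{Proof of Proposition \ref{PropStart} (existence of a stretch)}

Work on $E$ and consider only the first $D$ steps of the path. Step $q$ has \emph{loss} $\log(|A_q|/|A_{q+1}|)$. It is \emph{tiny} if $|A_{q+1}|<D^{-2}|A_q|$. Given the tree, a tiny step occurs with probability at most $1/D$. We may thus assume that $x$ is shallow and that every loss is at most $2\log D$. The path then reaches $m(A_q)<n^a$ within $D$ steps.

Call a split of $A$ \emph{quiet} if $\ell^\alpha\sqrt{m(A)}\le1$, where $\ell$ is the length of the side that is cut.

\emph{Step 1: quiet splits lose $cL$.} Put $b_i=(\alpha/8d)^iL/2$ for $0\le i\le d+1$, so that $e^{b_{d+1}}=n^{2a}$. Stage $i$ consists of the steps with $\log m(A_q)\in(b_{i+1},b_i]$. Its total loss is at least $3b_i/4$.

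Suppose that splits in variable $j$ lose more than $b_i/(4d)$ in stage $i$. In all later stages side $j$ then satisfies
\[ \ell^\alpha\sqrt m\le\exp\big(-\alpha b_i/(4d)+b_{i+1}/2\big)\le1, \]
so later splits in $j$ are quiet. Hence each variable has at most one stage in which its non-quiet splits lose more than $b_i/(4d)$. In one of the $d+1$ stages, the non-quiet splits therefore lose at most $b_i/4$ in total. So quiet splits of nodes with $n^{2a}\le m\le\sqrt n$ lose at least $b_d/2$.

\emph{Step 2: noisy boxes are rare.} Call $Q\in\mathcal Q$ \emph{noisy} if $\zeta(Q)>ct_0\sqrt{m(Q)}$. For large $C_0$ and $m(Q)\ge n^a$, this has probability at most $\Lambda^{-d-4}$.

We claim that the following holds with probability tending to one. For every box $A$ and every shape with $m(Q)\ge n^a$, if $H\ge D$ members of that shape meet $A$, then at most $H\Lambda^{-d-3}$ of them are noisy. Indeed, the members of a shape form $2^d$ families with disjoint interiors. Under Poisson sampling, Chernoff's bound gives failure probability at most $C\exp(-cD\Lambda^{-d-3})$. There are only polynomially many such collections, and Lemma~\ref{LemFluct}(i) applies.

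\emph{Step 3: quiet splits of high score lose $o(L)$.} Consider nodes $A$ of depth less than $D$, reached without a tiny step, with $n^{2a}\le m(A)\le\sqrt n$, whose split is quiet and has score above $t_0$. Let $B$ be the child of smaller volume. Given the tree, the expected loss in the non-tiny steps at such nodes is at most
\begin{equation}\label{EqLoss}
(2\log D+1)\sum|B|+1/D,
\end{equation}
where the sum is over those $B$ with $|B|\ge D^{-2}|A|$. Here we used $(1-\theta)\log\frac1{1-\theta}\le\theta$ for the points that stay in the larger child.

For such a pair the means of $f$ on the two children differ by at most $C\ell^\alpha$. The score is thus at most
\[ C\zeta(B)/\sqrt{m(B)}+C\zeta(A)/\sqrt{m(A)}+C. \]
Hence $Q(B)$ or $Q(A)$ is noisy, and both contain $B$.

Fix $r$ and consider the boxes $B$ with $2^{-r-1}<|B|\le2^{-r}$. They are disjoint, since of two nested smaller children the inner one has at most half the volume. For each of them let $A^*$ be the first ancestor of volume at most $2^{-r}D^6$. The nodes $A^*$ are disjoint, have volume at least $2^{-r}D^4$, and contain the corresponding parent $A$.

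The noisy box that contains $B$ meets $A^*$, and its sides are at most four times those of $A^*$. Its volume is between $D^{-6}|A^*|/2$ and $4^dD^{-2}|A^*|$. This leaves at most $C\Lambda^d$ shapes. For each shape, at least $D$ members meet $A^*$, and their total volume is at most $C|A^*|$. By Step 2, the boxes $B$ inside $A^*$ have total volume at most $C\Lambda^{-3}|A^*|$. Summing over $A^*$ and $r$ shows that \eqref{EqLoss} is at most $CL\Lambda^{-2}$.

\emph{Step 4: conclusion.} By Markov's inequality, outside an event of vanishing probability, quiet splits of score at most $t_0$ in nodes with $n^{2a}\le m\le\sqrt n$ lose at least $b_d/4$. Steps that remove less than a fraction $D^{-2}$ lose at most $2/D$ in total. So at least $cL/\log D$ of these splits remove a fraction $D^{-2}$ or more, and a share $1/d$ of them use the same variable.

All log-volumes lie in $[-L,0]$. Hence two of these splits, $q'<q''$, use the same variable and satisfy $|A_{q''}|\ge D^{-C}|A_{q'}|$. Round the sides of $A_{q'}$ up to powers of two, and take the face moved at step $q'$. This is a frame, and for large $b$ the pair $(q',q'')$ is the required stretch. \qed

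\subsection{Proof of Proposition \ref{PropMult} (multiplication of cuts)}

We show that a stretch with few cuts of low score ends at a point with a certain pattern of partial sums. We then bound the expected number of such points.

\paragraph*{Parameters.} Put
\[ p=e^{-Ct^2},\qquad\theta=cp,\qquad\eta=(\theta/\Lambda)^2,\qquad u=c't',\qquad\rho=\lceil4\log_2(u/\theta)\rceil,\qquad\Delta=\lceil4k\Lambda\rceil. \]
The constants in $p,\theta,u$ are fixed in the course of the proof. The numbers $p,\theta,\eta$ are at least $\Lambda^{-CC_1}$ and do not depend on $t'$. The scales are
\[ s=w/D,\qquad s_j=2^{j-g}s\quad(0\le j\le g), \]
so that $w'=s_0/D^2$. All boxes to which we apply counts or tail bounds below have expected size at least $n^a$.

\paragraph*{Cross-sections.} In a stretch write $A_q=[a_q,a_q^+]\times V_q$ and $v_q(\ell)=n\ell|V_q|$. For $d=1$ the cross-section is trivial and has volume one. For a cross-section $V$, let $c_V$ be the mean of $f(x_1,\cdot)$ over $V$, and set
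\[ W_V(I)=S(I\times V)-c_VN(I\times V). \]

Round each side of $V_q$ inward and outward to multiples of the power of two that lies in $(\eta/2,\eta]$ times its length. This gives boxes $V_q^-\subset V_q\subset V_q^+$. The set $V_q^+\setminus V_q^-$ is a union of at most $2d$ boxes of volume of order $\eta|V_q|$. Let $\mathcal V$ be the deterministic family of all boxes that can arise in this way. Since $V_q$ contains $(x_2,\dots,x_d)$ and its sides obey (i), we have $|\mathcal V|\le C(\Lambda/\eta^2)^d$.

Define
\[ \chi(I)=\max_{V\in\mathcal V}\frac{\zeta(I\times V)}{\sqrt{n|I||V|}}. \]
On $E$ we have $\chi(I)\le C\sqrt L$. In this range, $\PP(\chi(I)>z)\le C|\mathcal V|e^{-cz^2}$. Since $|c_{V_q}-c_{V_q^-}|\le C\eta$, every $I'\subset I$ satisfies
\begin{equation}\label{EqChi}
|W_{V_q}(I')|+\eta^{-1/2}|W_{V_q}(I')-W_{V_q^-}(I')|\le C\chi(I)\sqrt{v_q(|I|)}.
\end{equation}

Let $I\subset[a_q,a_q^+]$ with $|I|\ge w'$. On $E$, the box $I\times V_q$ contains $(1+o(1))v_q(|I|)$ observations. By \eqref{EqFrame},
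\begin{equation}\label{EqDrift}
\sum_{X_i\in I\times V_q}(Y_i-c_{V_q})=W_{V_q}(I)+O\Big(\sqrt{v_q(|I|)\,|I|/h_1}\Big).
\end{equation}
In particular, the mean response in this box is $c_{V_q}+O(\sqrt{L/v_q(|I|)})$. The first side of $A_q$ has length at least $Ds$. Hence the split of $A_q$ that cuts off $I=[a_q,\xi]$, with $w'\le|I|\le2s$, has score
\begin{equation}\label{EqScore}
(1+o(1))\,|W_{V_q}(I)|\big/\sqrt{v_q(|I|)}+o(1).
\end{equation}

\paragraph*{Patterns.} Let $y$ be a multiple of $s_0$ with $|y-x_1|\le2h_1$ and $[y-s,y+s]\subset[0,1]$. Annulus $0$ is $[y-s_0,y+s_0]$. For $j\ge1$, annulus $j$ consists of the two intervals of points at distance in $(s_{j-1},s_j]$ from $y$. Let $\omega_j$ be the largest value of $\chi$ on the intervals of annulus $j$, and put
\[ \Omega_j=\sum_{i\le j}2^{(i-j)/2}\omega_i. \]
Summing \eqref{EqChi} over annuli gives, for $I'\subset[y-s_j,y+s_j]$,
\begin{equation}\label{EqOmega}
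|W_{V_q}(I')|+\eta^{-1/2}|W_{V_q}(I')-W_{V_q^-}(I')|\le C\Omega_j\sqrt{v_q(s_j)}.
\end{equation}

Annulus $j\ge1$ is \emph{covered} if at least half of its left interval is covered by members $I$ of the dyadic cover of that interval with $|I|\ge s_j/D^2$ and $\chi(I)>u$. There are $O(\Lambda)$ dyadic lengths. By Markov's inequality, the annulus is covered with probability at most $C\Lambda|\mathcal V|e^{-cu^2}$.

An annulus is \emph{rough} if it is covered or $\omega_j>u$. It then has the \emph{radius}
\[ r_j=\lceil4\log_2(\max(\omega_j,u)/\theta)\rceil\ge\rho. \]
Roughness and radius depend only on the data above that annulus.

Now suppose that a $(w,t)$-stretch contains at most $M$ left cuts of score at most $t'$ and width at least $w'$ between its ends. Call these cuts \emph{low}. Choose $y$ with $0\le y-a_{q''}<s_0$. Put \emph{marks} at $0$, at $g$, and, for each low cut, at the index in $\{0,\dots,g\}$ closest to $\log_2(\text{width}/s_0)$.

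An index is \emph{disturbed} if it is within $\Delta$ of a mark or within $r_j$ of a rough index $j$. A \emph{run} is a maximal interval of undisturbed indices. If $i$ is undisturbed, then $\omega_j\le u2^{|i-j|/4}$ for all $j$, and hence
\begin{equation}\label{EqCalm}
\Omega_j\le7u\,2^{|i-j|/4}\qquad(0\le j\le g).
\end{equation}

\paragraph*{The face jumps over each run.} Suppose that $y-a_q\in(s_{j-1},s_j]$ for some $q'<q\le q''$ and $2\le j\le g$. We claim that all indices within $\rho-1$ of $j$ are disturbed.

Between times $q$ and $q''$ the face crosses the left interval of annulus $j-1$, which has length $s_j/4$. It does so by left cuts of width at most $s_j$. Those narrower than $s_j/D^2$ have total width at most $s_j/D$. If one of the others is low, its mark is within $2\log_2D+1$ of $j$, and the claim follows. Otherwise, by \eqref{EqScore}, each of the others removes an interval $I$ with $|W_V(I)|\ge(t'/3)\sqrt{n|I||V|}$, where $V$ is its cross-section. There are two cases.
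\begin{itemize}
\item All of them that meet annulus $j-1$ have width at most $s_j/32$. Those lying inside the annulus then cover half of its left interval. By \eqref{EqChi}, annulus $j-1$ is covered if $c'$ is small.
\item One of them has width above $s_j/32$. Then $\Omega_j\ge ct'>7u$ by \eqref{EqOmega}, if $c'$ is small. So $\omega_{j'}>u2^{(j-j')/4}$ for some $j'\le j$, and $r_{j'}\ge\rho+j-j'$.
\end{itemize}
The claim follows in both cases.

Let $[i_1,i_2]$ be a run. We have $y-a_{q'}\ge Ds$ and $y-a_{q''}<s_0$. By the claim there is a left cut $q\in[q',q'')$ with
\[ y-a_{q+1}\le s_{i_1}\qquad\text{and}\qquad y-a_q>s_{i_2+\rho-1}. \]

\paragraph*{On each run, $y$ is nearly extremal and slow.} Apply Lemma~\ref{LemExt} to this cut $q$. We first show that for every $i$ in the run
\begin{equation}\label{EqSlope}
|\beta-c_{V_q}|\,v_q(s_i)\le C\theta\sqrt{v_q(s_i)}.
\end{equation}
The mean of the right child contributes $O(\sqrt{L/D})\sqrt{v_q(s_i)}$, which is negligible. For the left child let $y-a_q\in(s_{j-1},s_j]$, so that $j-i\ge\rho$. If $j\le g$, then \eqref{EqDrift}, \eqref{EqOmega} and \eqref{EqCalm} bound its contribution by
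\[ Cu\,2^{(j-i)/4}\,2^{(i-j)/2}\sqrt{v_q(s_i)}\le C\theta\sqrt{v_q(s_i)}. \]
If $y-a_q>s$, the bound is $C\sqrt L\,2^{-\Delta/2}\sqrt{v_q(s_i)}$, which is smaller. This proves \eqref{EqSlope}.

Put $s'=s_{i_1}$ and $K=2^{i_2-i_1}$. Evaluate the extremality of $a_{q+1}$ at the points $y\pm(l+1)s'$, and use \eqref{EqDrift} and \eqref{EqSlope}. By \eqref{EqOmega} and \eqref{EqCalm}, the part between $a_{q+1}$ and $y\pm s'$ contributes at most $Cu\sqrt{v_q(s')}$. Replacing $V_q$ by $V=V_q^-$ costs at most $C\sqrt\eta\,u\sqrt{v_q(ls')}$, and $\sqrt\eta\,u\le\theta$. We obtain a sign $\varsigma$ such that, for $1\le l<K$,
\begin{equation}\label{EqMeander}
\begin{aligned}
\varsigma\,W_V\big((y+s',\,y+(l+1)s']\big)&\le C(u+\theta\sqrt l)\sqrt{ns'|V|},\\
-\varsigma\,W_V\big([y-(l+1)s',\,y-s')\big)&\le C(u+\theta\sqrt l)\sqrt{ns'|V|}.
\end{aligned}
\end{equation}

Next, every split of $A_{q''}$ in variable $1$ has score at most $t$. With $V^*=V_{q''}^-$, it follows from \eqref{EqScore}, \eqref{EqOmega} and \eqref{EqCalm} that
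\begin{equation}\label{EqSlow}
|W_{V^*}((y+s_{i-1},y+s_i])|\le Ct\sqrt{ns_i|V^*|}\qquad(i_1<i\le i_2).
\end{equation}
The events \eqref{EqMeander} and \eqref{EqSlow} involve only the annuli $i_1+1,\dots,i_2$.

\paragraph*{Probability of a run.} Fix $y$, $i_1$, $i_2$, $V$, $V^*$ and $\varsigma$, and use Poisson sampling. Consider the pairs $(W_V,W_{V^*})$ on the $2(K-1)$ intervals of length $s'$ above, with components divided by $\sqrt{ns'|V|}$ and $\sqrt{ns'|V^*|}$. They are independent compound Poisson vectors with variances in $[\sigma^2,C]$. By \eqref{EqFrame}, their covariance matrices agree up to $O(n^{-a})$.

Each pair is a sum of independent terms whose third moments add up to $O(n^{-a/2})$. Also $K\le2^g=n^{o(1)}$. By Yurinskii's coupling we may therefore replace the pairs by i.i.d.\ Gaussian pairs $(G_l,G_l')$. The total error is at most $1$, outside an event of probability $n^{-c}\le4^{-g}$.

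Consider one line of \eqref{EqMeander}. Removing the drift $C\theta\sqrt l$ is a Gaussian shift of squared norm at most $C\theta^2(1+\log K)$. H\"older's inequality with exponents $1/(1-\theta)$ and $1/\theta$, together with the ballot estimate, bounds the probability of this line by
\[ \big(Cu/\sqrt K\big)^{1-\theta}e^{C\theta(1+\log K)}\le Cu\,K^{-1/2+C\theta}. \]

The two lines are independent. On the right of $y$, write $G_l'$ as a multiple of $\varsigma G_l$ plus an independent Gaussian variable. The first line of \eqref{EqMeander} is decreasing in the variables $\varsigma G_l$. Keep, for each $i$, that one of the two inequalities in \eqref{EqSlow} which is increasing in them. These one-sided events are independent over $i$, and each fails with probability at least $p$. This fixes the constant in $p$. By Harris' inequality, \eqref{EqMeander} and \eqref{EqSlow} hold together with probability at most
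\[ Cu^2K^{-1+C\theta}(1-p)^{i_2-i_1}+4^{-g}. \]
Now fix $\theta=cp$ with $c$ small, and sum over $V$ and $\varsigma$. The probability of the run is at most
\begin{equation}\label{EqRun}
\Xi\,\big(\tfrac12e^{-p/2}\big)^{i_2-i_1},\qquad\Xi=C\Lambda^2|\mathcal V|.
\end{equation}

\paragraph*{First moment.} Fix $y$, $V^*$, the marks, the rough indices and their radii. The runs are then determined. The roughness events and the run events concern different annuli, so they are independent under Poisson sampling.

The number of runs is at most $M+1$ plus the number of rough indices. The sum of $i_2-i_1$ over the runs is at least
\[ g-\sum_{j\text{ rough}}(2r_j+2)-(M+2)(2\Delta+2). \]
Since $\frac12e^{-p/2}\ge\frac14$, summing over all choices of rough indices and radii gives at most
\[ \big(\tfrac12e^{-p/2}\big)^g\,(1+\pi)^{g+1}\,\big(\Xi\,4^{2\Delta+2}\big)^{M+2}, \]
where
\[ \pi=\max_j\E\big[\Xi\,4^{2r_j+2};\ j\text{ rough},\ \omega_j\le C\sqrt L\big]. \]

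We have $4^{2r_j+2}\le C(\max(\omega_j,u)/\theta)^{16}$. The tail bounds for $\chi$ and for covering give $\pi\le\Lambda^{CC_1}e^{-cu^2}$. As $u^2=c'^2C_2\log\Lambda$, we can choose $C_2$ so large that $\pi\le p/4$.

There are at most $5(h_1/s)2^g$ points $y$, at most $|\mathcal V|$ boxes $V^*$, and at most $(g+1)^M$ choices of marks. The factor $2^g$ cancels against the factor $2^{-g}$ that comes from extremality. The total is at most
\[ (h_1/w)\exp\big(-pg/4+C\Lambda M\big). \]
All events concern a fixed region of volume $O(n^{-1/2})$, so Lemma~\ref{LemFluct}(i) removes the Poisson sampling at constant cost. Finally $\Lambda M=o(pg)$, and enlarging $C_2$ gives the stated bound. \qed

\subsection{Proof of Theorem \ref{ThmMain} (every H\"older signal)}

Put $r^*=3k+1$. Starting from $C_0$ and $t_0$, apply Proposition~\ref{PropMult} $r^*$ times to obtain thresholds $t_0\le t_1\le\dots\le t_{r^*}$. For $0\le r<r^*$ put
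\[ g_r=\lceil L^{1/2+r/(4r^*)}\rceil,\qquad w_0=h_1D^{-b},\qquad w_{r+1}=w_r2^{-g_r}D^{-3}. \]
Then $\log(h_1/w_r)$ is smaller than $g_r$ by a power of $L$. For fixed $x$ and a fixed frame, each of the $r^*$ exceptional events thus has probability at most $\exp(-L^{1/3})$. There are $O(L^d)$ frames.

Outside all these events, a $(w_r,t_r)$-stretch contains $M+1$ left cuts of score at most $t_{r+1}$ and width at least $w_{r+1}$. Consecutive ones form $M$ non-overlapping $(w_{r+1},t_{r+1})$-stretches. A $(w_0,t_0)$-stretch would therefore have length at least $M^{r^*}>D$, which is impossible.

The bound is uniform in $x$. By Fubini's theorem and Proposition~\ref{PropStart}, the expected volume of the set of shallow points tends to zero. The remaining points form a disjoint union of nodes of depth $D$ with $m(A)\ge n^a$. On $E$ each of these nodes has $n_A=(1+o(1))m(A)$. So they contain all but $o_{\PP}(n)$ observations. \qed

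\subsection{Proof of Theorem \ref{ThmNoise} (pure noise and hidden signals)}

Notation is reset in this subsection. Put
\[ \delta=L^{-\gamma},\quad D=\lfloor2^{1/\delta}\rfloor-1,\quad u=(C_0\log(1/\delta))^{1/2},\quad\eta=L^{-5},\quad\rho=\lceil2\log_2(1/\delta)\rceil, \]
where $C_0$ is large and then $\gamma>0$ is small. Let $A_{q+1}$ be the child of $A_q$ with more observations, and let $T$ be the first $q$ with $z_q<u$. We show that, with probability tending to one, $T>D$ and $|A_D|\ge1-\eta$.

\paragraph*{Step 1: cuts of high score remove little.} Suppose that $|A_q|<1-\eta$ for a first $q\le\min(T,D)$. Then some face has moved by at least $\eta/(2d)$. Slabs narrower than $\eta/D^2$ account for at most $\eta/D$ of this distance.

On $E$, a wider removed slab $B$ has score at most
\[ C\zeta(B)/\sqrt{m(B)}+C\zeta([0,1]^d)/\sqrt n+C. \]
The second term is $O_{\PP}(1)$. So the slab lies above a member $I$ of the dyadic cover with $|I|\ge\eta/D^2$ and $\zeta(I\times[0,1]^{d-1})\ge cu\sqrt{n|I|}$. Such members cover half of an interval of length $\eta/(2d)$ at that face. By Markov's inequality this has probability at most $Ce^{-cu^2}\log D$, which tends to zero.

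We may thus assume that $|A_q|\ge1-\eta$ for all $q\le\min(T,D)$. It remains to exclude $T\le D$.

\paragraph*{Step 2: reduction to a random walk.} Rank the observations by their first coordinate. Let $G_l$ be the sum of the first $l$ responses. With overwhelming probability $f$ vanishes on the first $n/8$ ranks. There $G$ is a standard Gaussian walk, and we extend it independently to all integers.

Let $a_q$ be the largest rank removed by a left cut before time $q$, or $0$ if there is none. The \emph{size} of a left cut $q$ is $a_{q+1}-a_q$. Let $U_q(l,l')$ be the sum of $Y_i-\bar Y_{A_q}$ over the observations of $A_q$ with ranks in $(l,l']$.

Suppose that $q\le T$, $a_q\le l<l'\le3\eta n$ and $l'-l\ge L^5$. The observations with these ranks that are missing from $A_q$ lie in a part of the cross-section of volume at most $\eta$. On $E$ they form a fraction $O(L^{-4})$, and
\begin{equation}\label{EqWalk}
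U_q(l,l')=G_{l'}-G_l+O\big(\sqrt{l'-l}/L\big).
\end{equation}
We may assume that $|G_{l'}-G_l|\le C\sqrt{L(l'-l)}$ for all $-16n\le l<l'\le17n$. The split of $A_q$ at rank $l\ge a_q+L^5$ then has score
\begin{equation}\label{EqWalkScore}
|G_l-G_{a_q}|\big/\sqrt{l-a_q}+O(L^{-1/2}).
\end{equation}
The error in \eqref{EqWalk} is unchanged if observations of $A_q$ are permuted among their ranks.

\paragraph*{Step 3: clear scales.} Let $\ell_i=16^i$ and $\mathcal I=\{i:n^{1/4}\le\ell_i\le n^{1/2}\}$. For an integer $y\in[0,n]$ put $\Omega_j=\max_{|l|\le\ell_j}|G_{y+l}-G_y|/\sqrt{\ell_j}$. Call $i\in\mathcal I$ \emph{clear at $y$} if:
\begin{enumerate}
\item[(a)] $\Omega_j\le(u/100)\max(1,2^{|j-i|-\rho})$ whenever $1\le\ell_j\le16n$;
\item[(b)] for $|j-i|\le\rho$, less than half of $[y-\ell_j,y-\ell_{j-1}]$ is covered by its subintervals $(l,l']$ with $l'-l\ge\ell_j/D^2$ and $|G_{l'}-G_l|\ge(u/2)\sqrt{l'-l}$;
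\item[(c)] $|G_l-G_y|\ge c_0\sqrt{\ell_i}$ for all multiples $l$ of $\ell_i$ with $\ell_i/2\le l-y\le4\ell_i$.
\end{enumerate}
For small $c_0$ and large $C_0$, with probability $1-O(1/n)$, at least half of $\mathcal I$ is clear at every $y$. To see this, fix $y$. Each of the following three bounds fails with probability at most $n^{-3}$.

For (a), let $\omega_j$ be the normalized oscillation of $G$ on the $j$th annulus around $y$. These variables are independent and subgaussian, and $\Omega_j\le C\sum_{j'\le j}4^{j'-j}\omega_{j'}$. Hence $\sum_j\Omega_j^2\le CL$. An index $j$ violates (a) for at most $C\rho\,\Omega_j^2/u^2$ values of $i$. So (a) fails for at most $CL/C_0$ indices.

For (b), the annuli are half covered independently, each with probability at most $Ce^{-cu^2}\log D\le\delta^{cC_0/2}$. At most $CL/(C_0\log(1/\delta))$ of them are half covered. So (b) fails for at most $CL/C_0$ indices.

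Condition (c) fails with conditional probability at most $Cc_0$, given the walk up to $y+4\ell_{i-1}$. So it fails for at most $|\mathcal I|/6$ indices.

\paragraph*{Step 4: resampling.} Fix $q\le D$ and a level $t\in[u,u+2]$, and suppose that $a_q\le2\eta n$. For $i\in\mathcal I$, \emph{window} $i$ consists of the ranks in $(l_i,l_i+\ell_i]$, where $l_i=(\lceil a_q/\ell_i\rceil+1)\ell_i$. The windows are disjoint. A window \emph{exceeds} $t$ if
\[ |G_l-G_{a_q}|\ge(t+\delta/4)\sqrt{l-a_q} \]
for some $l$ in it.

Condition on all responses, on the coordinates $2,\dots,d$, and on the sets of observations in $A_0,\dots,A_q$. Condition further on which observations lie in each window, and on all ranks except those of the observations of $A_q$ inside the windows. What remains random is the arrangement of these observations within each window. Because $f$ vanishes there, the arrangements are uniform, subject to reproducing $A_0,\dots,A_q$.

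A rearrangement changes no score in the variables $2,\dots,d$. In variable $1$ it changes only the scores of thresholds in the same window. Call an arrangement of a window \emph{admissible} if no threshold in that window beats the chosen split in any of $A_0,\dots,A_{q-1}$. Conditionally, the windows are independent, and each is uniform on its admissible arrangements.

Call a window \emph{usable} for $(q,t)$ if a uniformly random arrangement is admissible and exceeds $t$ with probability at least $p=\delta^{C_3}$. The constant $C_3$ is fixed in Step 5. Usability is determined by the conditioning. A usable window exceeds $t$ with conditional probability at least $p$.

Put $g=\lceil\delta^{-2}/p\rceil$ and take a union bound, which is at most $CDL\delta^{-1}(1-p)^g\to0$. With probability tending to one, the following holds for all such $q$, all $t\in(u+\delta\mathbb N_0)\cap[u,u+2]$ and all $i_0$:
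\begin{equation}\label{EqKey}
\text{\parbox{0.8\textwidth}{if at least $g$ windows of index at most $i_0$ are usable, one of the $g$ largest of them exceeds $t$.}}
\end{equation}

\paragraph*{Step 5: clear windows are usable.} Let $q_0<q\le T$, and assume that $z_r\ge t+\delta$ for $q_0<r<q$. Assume also that $q_0=-1$, or that $q_0$ is a left cut of size at least $\ell_{i+\rho}$. We claim that window $i$ is usable for $(q,t)$ if $i$ is clear at some $y$ with $|y-a_q|\le\ell_{i-\rho}$. Write $\ell=\ell_i$.

First, no $r\le q$ has $y-a_r\in[\ell_{i-\rho+1},\ell_{i+\rho}]$. Otherwise, with $j=i-\rho+1$, the interval $[y-\ell_j,y-\ell_{j-1}]$ is crossed by at most $D$ left cuts of score at least $u$. If one of them has size at least $\ell_{j-1}$, then \eqref{EqWalkScore} contradicts (a). If none has, it contradicts (b).

So every $r\le q$ is \emph{near}, with $|y-a_r|<\ell_{i-\rho+1}$, or \emph{far}, with $y-a_r>\ell_{i+\rho}$. Near times are larger than $q_0$. By (a) they satisfy $|G_{a_r}-G_y|\le\delta^2\sqrt\ell$.

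If there are far times, let $r^*$ be the last one. It is a left cut of size at least $\ell_{i+\rho}/2$ that ends at a near rank $e=a_{r^*+1}$. By symmetry assume that $G_e>G_{a_{r^*}}$. Put
\[ R(l)=(G_y-G_l)/\sqrt\ell. \]
By (a), $|R|\le u/25$ at both ends of the window.

In the presence of far times we also have $R\ge c_0$ at both ends. Indeed, optimality of the cut $r^*$ gives, at an end $l$,
\[ U_{r^*}(e,l)\le Cz_{r^*}\ell\big/\sqrt{e-a_{r^*}}. \]
By (a) and \eqref{EqWalkScore} this is at most $Cu4^{-\rho}\sqrt\ell=o(\sqrt\ell)$. So $R\ge-o(1)$ at the ends, and (c) gives $R\ge c_0$.

Consider the arrangements for which
\begin{equation}\label{EqTarget}
\min R\ge\min_{\text{ends}}R-\frac{c_0}2,\qquad\max_l\frac{R(l)}{\sqrt{(l-y)/\ell}}\in\Big[t+\frac\delta3,\,t+\frac{2\delta}3\Big],
\end{equation}
with the extrema taken over the window. Such an arrangement exceeds $t$. We check that it is admissible.

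For near $r<q$, all scores in the window are below $t+\delta\le z_r$, by \eqref{EqWalkScore}. For far $r$ and $l$ in the window, \eqref{EqWalk} gives $U_r(e,l)<0$. It also gives $U_r(a_{r^*},l)>0$, because the rise $G_e-G_{a_{r^*}}\ge(u/2)\sqrt{e-a_{r^*}}$ is much larger than $u\sqrt\ell$. The centred partial sum of $A_r$ at $l$ thus lies strictly between its values at $a_{r^*}$ and at $e$. Both of these obey the bound $z_r\sqrt{\nu(1-\nu/n_{A_r})}$, where $\nu$ is the number of observations of $A_r$ to the left. This bound increases with $\nu$ in the range considered. So the threshold $l$ does not beat the chosen split.

It remains to bound the probability of \eqref{EqTarget} from below. Under a uniform arrangement, $R$ minus its chord is within $L^{-1/3}$ of a Brownian bridge, with probability at least $1-1/L$.

To see this, note that on an event of probability tending to one the permuted responses of every window are $O(\sqrt L)$ and have empirical variance $1+O(1/L)$. Order the centred values $y_1,\dots,y_N$ by independent uniform labels $\xi_1,\dots,\xi_N$. The process $N^{-1/2}\sum_hy_h\mathbf 1(\xi_h\le v)$ is a sum of independent terms and has the covariance of a bridge, up to that variance factor. Apply Yurinskii's coupling on a grid of $L^4$ points. Bernstein's maximal inequality controls the oscillation between grid points and the difference between labels and relative ranks. The observations outside $A_q$ are controlled by Step 2.

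Write the bridge as $Z$ times the tent function of the window plus an independent remainder, where $Z$ is Gaussian with variance of order one. With probability at least $c$, the remainder is bounded by $c_0/4$. The first condition in \eqref{EqTarget} then holds for $Z\ge0$. The maximum in the second condition is a Lipschitz function of $Z$. It is below $u/2$ at $Z=0$ and above $u+3$ at $Z=Cu$. So it lies in $[t+0.4\delta,t+0.6\delta]$ for a set of values $Z\in[0,Cu]$ of measure at least $c\delta$.

Hence \eqref{EqTarget} has probability at least $c\delta e^{-Cu^2}-1/L\ge\delta^{C_3}$. Here $C_3$ depends on $C_0$ but not on $\gamma$, and $\gamma$ is small. This proves the claim.

\paragraph*{Step 6: counting.} Suppose that $T\le D$. A \emph{phase} of level $t$ and radius $\varrho$ is a pair $q_0<q_1\le T$ with the following properties:
\begin{itemize}
\item $z_r\ge t$ for $q_0<r<q_1$, and $z_{q_1}<t$;
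\item $q_0=-1$, or $q_0$ is a left cut of size at least $\varrho$;
\item all left cuts strictly between $q_0$ and $q_1$ have size at most $\varrho$.
\end{itemize}
Start with $t=u$, $\varrho=\sqrt n$ and $q_1=T$. Let $q_0$ be the last left cut before $T$ of size at least $\sqrt n$, or $-1$ if there is none.

Given a phase, let $q\le q_1$ be the first time after $q_0$ with $z_q<t+\delta$. Consider the windows that are usable for $(q,t)$ and satisfy $\ell_{i+\rho}\le\varrho$. If there are fewer than $g$, stop and put $y=a_q$.

Otherwise, by \eqref{EqKey}, one of the $g$ largest exceeds $t$. Let $\ell$ be its length. Since $z_{q_1}<t$, formula \eqref{EqWalkScore} and the increment bound on $G$ force $a_{q_1}-a_q>\ell/L^3$. The largest left cut $q'\in[q,q_1)$ therefore has size $\varrho'\in[\ell/D^2,\varrho]$.

Now $(q_0,q)$ is a phase of level $t+\delta$ and radius $\varrho$. Also $(q',q_1)$ is a phase of level $t$ and radius $\varrho'$. The two do not overlap. Continue with the shorter one. The length is halved each time and starts at no more than $2^{1/\delta}$. So the procedure stops after at most $1/\delta$ rounds, and all levels stay below $u+2$.

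We count the indices that are clear at the final point $y$. Consider a round in which the radius dropped from $\varrho$ to $\varrho'$. There $|y-a_q|\le D\varrho'$. By Step 5, every clear $i$ with $\ell_{i-\rho}>D^2\varrho'$ and $\ell_{i+\rho}\le\varrho$ was usable in that round. Its window is longer than $\ell$, so there are at most $g$ such indices. Thus at most $g+C/\delta$ clear indices have $\ell_i\in(\varrho',\varrho]$. The same bound holds for the clear indices below the final radius.

In total, at most $(1/\delta+1)(g+C/\delta)\le C\delta^{-C_3-3}$ indices are clear at $y$. For small $\gamma$ this is $o(L)$, which contradicts Step 3. Hence $T>D$, and the theorem holds with any $c<\gamma$. \qed

\subsection{Proof of Proposition \ref{PropES} (cost of early stopping)}

Let $\bar z^2=n\,|A_L||A_R|\,|A|^{-1}(\bar f_{A_L}-\bar f_{A_R})^2$ be the population counterpart of the squared score. On $E$ we have $|z-\bar z|\le CL^2$ for all splits of all boxes. If both children have $m\ge L^2$, this follows from the bound on $\zeta$. Otherwise both $z$ and $\bar z$ are at most $CL^2$. The CART split thus satisfies $\bar z^2\ge\frac12\sup\bar z^2-CL^4$.

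Let $b_g=\sum_A\int_A(f-\bar f_A)^2$, summed over the leaves of generation $g$. Then
\[ b_{g+1}\le(1-\vartheta/2)b_g+C2^gL^4/n. \]
At $g^*=\lfloor\frac12\log_2n\rfloor$ this gives $b_{g^*}\le Cn^{-\gamma'}$ for some $\gamma'>0$. Compare the least squares fit with the fit by the values $\bar f_A$:
\[ \|Y-\hat F_{g^*}\|_n^2\le\|Y\|_n^2-\int f^2+b_{g^*}+\frac Cn\sum_A\zeta(A)=\sigma^2+b_{g^*}+O_{\PP}(n^{-1/4}\sqrt L). \]
So $\hat g\le g^*$ with probability tending to one, if $\gamma<\min(\gamma',1/4)$.

Let $\Pi$ be the projection onto the stopped partition. Lemma~\ref{LemFluct} for the errors alone gives $\|\Pi\eps\|_n^2\le C2^{g^*}L^4/n$. Therefore
\[ \|\hat F_{\hat g}-f\|_n^2\le\kappa-\|\eps\|_n^2+2\langle\Pi\eps,Y\rangle_n-2\langle\eps,f\rangle_n\le n^{-\gamma}+O_{\PP}(n^{-1/4}L^2). \qquad\qed \]

\subsection{Proof of Corollary \ref{CorLoss} (loss of pruned trees)}

Take the path $A_0\supset\dots\supset A_D$ from the proof of Theorem~\ref{ThmNoise}. The node $A_D$ contains the support of $f$. If a subtree omits one of these $D$ splits, its fit is constant on $A_D$. Its loss is then at least $cn^{-1/2}\ge D/n$.

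Otherwise let $\Pi$ be the projection onto its partition. Then
\[ \|\hat F-f\|_n^2=\|f-\Pi f\|_n^2+\|\Pi\eps\|_n^2. \]
Each of the $D$ splits has score at least $u$. The signal contributes $O(1)$ to it, because $f$ vanishes on the removed child and has mean $O(n^{-1/2})$ on the other. The $D$ contrasts are orthogonal and lie in the range of $\Pi$. Hence $\|\Pi\eps\|_n^2\ge D(u-C)^2/n\ge D/n$. \qed

\end{document}
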